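\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title[Hartree--Ohta-Kawasaki in the large mass regime]{Needles and Lamellae in the Large-Mass Regime for a Hartree--Ohta-Kawasaki Shape Optimization Problem}
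\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimization, among sets of given volume in $\R^3$, of the ground state energy of the Dirichlet integral plus a Coulomb term of strength $q$. Balls are known to be optimal for small $q$. We determine the behavior as $q\to\infty$, which is the large mass regime. We find the second term in the expansion of the minimal energy, with its sharp constant. We prove that every asymptotically optimal set is, up to a vanishing volume, a single needle of length $q^{1/8}$ and width $q^{-1/16}$, on which the ground state forms lamellae of thickness $q^{-1/4}$. After rescaling, the needles converge along subsequences to the optimal shapes of a Faber-Krahn problem for the time-dependent Schr\"odinger operator.

The same limit problem governs, in every dimension $d\ge2$, all isotropic operators whose symbol has a nondegenerate minimum on a sphere, including the clamped plate under large compression. The main new tool is a surgery theorem for the Schr\"odinger operator, in which subharmonicity takes the place of elliptic regularity.
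\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Foreword}
Given $q>0$, an open set $\Om\subset\R^3$ of finite measure and a real function $u\in H^1_0(\Om)$, let
\[
E_q(u,\Om):=\int_\Om|\nabla u|^2\,dx+\frac q2\int_\Om\int_\Om\frac{u(x)u(y)}{|x-y|}\,dxdy,
\]
and let $E_q(\Om)$ be the minimum of this energy under the constraint $\|u\|_{L^2}=1$. Mazzoleni, Moraschi and Ruffini \cite{MMR} introduced the problem
\begin{equation}\label{eq:problem}
e(q):=\inf\big\{E_q(\Om):\ \Om\subset\R^3\text{ open},\ |\Om|=|B_1|\big\},
\end{equation}
in which, by scaling, $q$ is proportional to the power $4/3$ of the mass. They proved that for small $q$ minimizers exist and are nearly spherical, and conjectured that they are balls. This has since been proved in \cite{Topaloglu} and in \cite{MMR2}. For large $q$ it is predicted in \cite{MMR}, on formal grounds, that the optimal functions oscillate in order to cancel the Coulomb interaction. This leaves open which pattern they form and which sets are optimal. We answer both questions in the limit $q\to\infty$.

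The answer is given in terms of the Schr\"odinger operator. For $d\ge2$ we write $(y,t)\in\R^{d-1}\times\R$ and set
\[
S:=i\partial_t+\tfrac12\Delta_y,\qquad X:=\{a\in L^2(\R^d;\CC):Sa\in L^2\},\qquad \gamma:=\frac4{d+1}.
\]
Denoting by $\|\cdot\|$ the $L^2$ norm, we define the Faber-Krahn constant of $S$ as
\begin{equation}\label{eq:Lambda}
\Lambda_d:=\inf\big\{|\supp a|^{\gamma}\,\|Sa\|^2:\ a\in C_c^\infty(\R^d;\CC),\ \|a\|=1\big\}.
\end{equation}
We call $a\in X$ an \emph{optimal envelope} if
\[
\|a\|=1,\qquad |\{a\ne0\}|=1,\qquad \|Sa\|^2=\Lambda_d .
\]
The existence of optimal envelopes and the positivity of $\Lambda_d$ are part of what we prove. Our main result is the following.

\begin{theorem}\label{thm:main}
As $q\to\infty$,
\begin{equation}\label{eq:expansion}
e(q)=2\sqrt{2\pi q}+\frac{3\Lambda_3}{\pi}\,(2\pi q)^{-1/4}+o(q^{-1/4}).
\end{equation}
Moreover, let $q_j\to\infty$, let $\Om_j$ be open sets with $|\Om_j|=|B_1|$, and let $u_j\in H_0^1(\Om_j)$ satisfy $\|u_j\|=1$ and $E_{q_j}(u_j,\Om_j)\le e(q_j)+o(q_j^{-1/4})$. Set
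\[
k_j=(2\pi q_j)^{1/4},\qquad \ell_j=(|B_1|k_j)^{1/2},\qquad w_j=(|B_1|/k_j)^{1/4}.
\]
Then, up to a subsequence, there are isometries $g_j$ of $\R^3$ and an optimal envelope $a$ such that, with $\Phi_j(y,t)=g_j(w_jy,\ell_jt)$,
\begin{gather*}
\big|\Phi_j^{-1}(\Om_j)\,\triangle\,\{a\neq0\}\big|\to0,\qquad
\big\||B_1|^{1/2}u_j\circ\Phi_j-\sqrt2\re(e^{ik_j\ell_jt}a)\big\|\to0,\\
\big|\{u_j\circ\Phi_j>0\}\,\triangle\,\{\re(e^{ik_j\ell_jt}a)>0\}\big|\to0 .
\end{gather*}
\end{theorem}

Thus an optimal set neither stays round nor breaks into droplets. Up to a vanishing volume it is one needle, of length of order $q^{1/8}$ and width of order $q^{-1/16}$. The positive and negative phases of the ground state are stacked along its axis in alternating layers, whose number is of order $q^{3/8}$. No symmetry, connectedness or regularity is assumed of the sets $\Om_j$.

Theorem~\ref{thm:main} is a case of a universal statement. Let $P\colon(0,\infty)\to[0,\infty)$ be a Borel function such that
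\begin{itemize}
\item[(P1)] $P(r)=(1+o(1))(r-1)^2$ as $r\to1$;
\item[(P2)] $\inf\{P(r):|r-1|\ge\delta\}>0$ for every $\delta>0$;
\item[(P3)] $\int_{\R^d}P(|\xi|)(1+|\xi|)^{-N_0}\,d\xi<\infty$ for some $N_0$.
\end{itemize}
With the unitary Fourier transform, we set
\[
Q(u):=\int_{\R^d}P(|\xi|)|\widehat u(\xi)|^2d\xi,\qquad
\lambda_P(\Om):=\inf\{Q(u):u\in C_c^\infty(\Om;\R),\ \|u\|=1\}.
\]

\begin{theorem}\label{thm:general}
Let $d\ge2$ and let $P$ satisfy {\rm(P1)--(P3)}.
\begin{itemize}
\item[(i)] The constant $\Lambda_d$ is positive, and optimal envelopes exist.
\item[(ii)] $\displaystyle\lim_{m\to\infty}m^{\gamma}\inf\{\lambda_P(\Om):\Om\subset\R^d\text{ open},\ |\Om|=m\}=\Lambda_d$.
\item[(iii)] Let $\Om_j$ be measurable sets with $|\Om_j|=m_j\to\infty$, and let $u_j$ be real functions vanishing a.e.\ outside $\Om_j$, with $\|u_j\|=1$ and $\limsup m_j^\gamma Q(u_j)\le\Lambda_d$. Set $\eps_j=m_j^{-1/(d+1)}$. Then, up to a subsequence, there are isometries $g_j$ and an optimal envelope $a$ such that, with $\Phi_j(y,t)=g_j(y/\eps_j,t/\eps_j^2)$,
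\begin{gather}
\big|\Phi_j^{-1}(\Om_j)\triangle\{a\ne0\}\big|\to0,\quad
\big\|m_j^{1/2}u_j\circ\Phi_j-\sqrt2\re(e^{it/\eps_j^2}a)\big\|\to0,\label{eq:conv}\\
\big|\{u_j\circ\Phi_j>0\}\triangle\{\re(e^{it/\eps_j^2}a)>0\}\big|\to0.\label{eq:convsign}
\end{gather}
\item[(iv)] Conversely, given any $m_j\to\infty$, every optimal envelope arises as in {\rm(iii)} from bounded open sets $\Om_j$ and functions $u_j\in C_c^\infty(\Om_j)$.
\end{itemize}
\end{theorem}

We record two further consequences.

\begin{corollary}\label{cor:applications}
Let $d\ge2$. The first clamped eigenvalue $\lambda_1(\Om,\alpha)$ of $\Delta^2+\alpha\Delta$ satisfies
\[
\inf_{|\Om|=1}\lambda_1(\Om,\alpha)=-\frac{\alpha^2}4+\big(4\Lambda_d+o(1)\big)\Big(\frac\alpha2\Big)^{\frac2{d+1}}\qquad\text{as }\alpha\to+\infty.
\]
For $0<s<1$, the first Dirichlet eigenvalue of the operator with symbol $|\xi|^{2s}\log|\xi|^2$ satisfies
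\[
\inf_{|\Om|=m}\lambda_1^{s+\ln}(\Om)=-\frac1{es}+\Big(\frac{2s}{e}\Lambda_d+o(1)\Big)\big(e^{-\frac d{2s}}m\big)^{-\frac4{d+1}}\qquad\text{as }m\to\infty .
\]
In both cases, after a dilation, Theorem~\ref{thm:general}(iii) describes the asymptotically optimal sets and their eigenfunctions.
\end{corollary}

\subsection{Motivation and background}
Problem \eqref{eq:problem} was proposed as a spectral analogue of the Ohta-Kawasaki model, in which the large mass regime is that of pattern formation \cite{ACO}. A central difficulty there is to show that an isotropic energy selects a one-dimensional pattern. For sharp interface energies in a prescribed box, see the recent results of Daneri and Runa \cite{DR} and Reggiani \cite{Reggiani}. In \eqref{eq:problem} the container is itself the unknown, so that its shape and the pattern have to be found together. For other Hartree-type energies, large mass leads instead to nonexistence \cite{MMR3}.

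The closest earlier work is by Chen, Chen and Hua \cite{CCH}. For the symbol $|\xi|^{2s}\log|\xi|^2$ they used the Stein-Tomas inequality to show that the first eigenvalue exceeds the bottom of the spectrum by at least $c|\Om|^{-4/(d+1)}$. They also showed that boxes with the proportions of Knapp's example attain this order, while balls do not. The exponent in Theorem~\ref{thm:general}(ii) and the proportions of good competitors are therefore due to them, and their argument applies to all our symbols. Earlier, Lenzmann and Weth \cite{LW} had used restriction estimates and Knapp's example to prove symmetry breaking for a biharmonic nonlinear Schr\"odinger equation.

The order of magnitude does not determine the geometry. For instance, a union of several such boxes with different axes has an excess energy of the same order. What is new here is the existence of the limit, its identification through \eqref{eq:Lambda}, and the description of all asymptotically optimal sets and states.

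For the clamped plate, Antunes, Buoso and Freitas \cite{ABF} proved that $\lambda_1(\Om,\alpha)=-\alpha^2/4+O(\alpha)$ on a fixed domain, and posed the problem of determining the infimum at given volume. Their computations in the plane show optimal domains which cease to be disks, and eigenfunctions which oscillate more and more, as $\alpha$ grows. Corollary~\ref{cor:applications} gives the asymptotic answer for the first eigenvalue. We also note that $S^2$ is the linear part of the amplitude equation that Newell and Whitehead \cite{NW} and Segel \cite{Segel} derived formally for modulated stripes. In our setting the stripe structure is a conclusion rather than an ansatz.

\subsection{Detailed strategy}
The proof of Theorem~\ref{thm:general} has five steps. We write $\eps=m^{-1/(d+1)}$, and call \emph{tube} a cylinder of radius $\eps^{-1}$ and length $2\eps^{-2}$.

\begin{itemize}
\item[1.] For smooth $a$, the normalized wave with envelope $a(\eps x',\eps^2x_d)$ and carrier $e^{ix_d}$ has energy $\eps^4\|Sa\|^2+o(\eps^4)$. This gives the upper bound.
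\item[2.] A function of energy $O(\eps^4)$ has almost no mass on a set of measure $m$ which meets every tube in a small volume. We deduce this from the inverse Stein-Tomas theorem of Frank, Lieb and Sabin \cite{FLS}. Hence finitely many tubes carry almost all the mass.
\item[3.] On each tube, waves which travel at a large angle to the axis leave too quickly to contribute. This is the local smoothing mechanism \cite{CS}. It gives local strong convergence to a modulated wave, whose envelope $a\in X$ vanishes outside the limit of the sets.
\item[4.] We prove that these rough envelopes satisfy the Faber-Krahn inequality with the constant \eqref{eq:Lambda}.
\item[5.] Volumes and energies add up over different tubes. As in the concentration-compactness method \cite{Lions}, splitting is then too expensive, and one tube takes everything.
\end{itemize}

The main difficulty is step 4. Since $S$ is not hypoelliptic, an element of $X$ need not have a gradient in $L^2_{\rm loc}$, so it cannot be multiplied by a cutoff. The set $\{a\ne0\}$ may be dense, so mollification may make its measure infinite. The classical approximation theory for Sobolev spaces \cite{AH} does not apply, and a gap between the smooth and the rough problem would invalidate both the sharp constant and step 5.

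We use the fact that the characteristic paraboloid of $S$ lies on one side of each of its tangent planes. Because of this, $a$ extends almost holomorphically from every line transversal to $\{t=0\}$, and $\log(1+|a|^2/s^2)$ is almost subharmonic, as in Nevanlinna theory. Summing the resulting inequalities over the scales $s$, we find scales at which the heat regularization of $a$ is $O(s)$ on most of $\{a=0\}$. This is exactly the size at which it can be cut off. The level of the cut is chosen by the pigeonhole argument known from Lipschitz truncation \cite{DMS}.

\begin{remark}
The theorems apply to all asymptotically optimal sequences, and in particular to minimizers. Existence at a fixed value of $q$ is neither used nor discussed. The convergence of the sets is in measure. We do not compute $\Lambda_d$ in closed form, and we do not know whether optimal envelopes are smooth or unique up to the symmetries of $S$. By Theorem~\ref{thm:general}(iv), these are questions about the limit problem alone.
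\end{remark}

{\bf Structure of the paper.}
Section~\ref{sec:prelim} fixes the notation and states the results from restriction theory that we use. Section~\ref{sec:surgery} contains the surgery theorem (step 4), and Section~\ref{sec:upper} the upper bound (step 1). Section~\ref{sec:tubes} deals with concentration on tubes (steps 2 and 3). The main results are proved in Section~\ref{sec:proofs} (step 5). In Appendix~\ref{app} we show that the limit needles have finite length.

\section{Preliminaries}\label{sec:prelim}
The variables dual to $(y,t)$ are $(\eta,\tau)$, so that
\[
\widehat{Sa}=-\varrho\,\widehat a,\qquad \varrho(\eta,\tau):=\tau+\tfrac12|\eta|^2 .
\]
In particular $S$ is injective on $X$. For $x=(x',x_d)$ we set $D_\eps x:=(\eps x',\eps^2x_d)$, and we let $Z_R:=\{|y|\le R,\ |t|\le R\}$. The map $a\mapsto r^{(d+1)/2}a\circ D_r$ preserves $\|a\|$, multiplies $\|Sa\|^2$ by $r^4$ and multiplies the measure of the support by $r^{-(d+1)}$. So it leaves the quantity in \eqref{eq:Lambda} invariant. By (P1) and (P2),
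\begin{equation}\label{eq:Plower}
P(r)\ge c\min\{1,(r-1)^2\}.
\end{equation}

\subsection{Modulated waves}
For $a\in L^2(\R^d;\CC)$ we define
\[
J_\eps a(x):=\eps^{\frac{d+1}2}e^{ix_d}a(D_\eps x),\qquad U_\eps a:=\sqrt2\re J_\eps a .
\]
The operator $J_\eps$ is unitary. It conjugates the Fourier multiplier $M(\xi)$ to the multiplier $M(\xi_\eps(\eta,\tau))$, where $\xi_\eps(\eta,\tau):=(\eps\eta,1+\eps^2\tau)$. Observe that
\begin{equation}\label{eq:symbol}
\eps^{-2}(|\xi_\eps|-1)\to\varrho\qquad\text{locally uniformly as }\eps\to0.
\end{equation}
By the Riemann-Lebesgue lemma,
\begin{equation}\label{eq:RL}
\|U_\eps a\|^2=\|a\|^2+\re\int e^{2it/\eps^2}a^2\longrightarrow\|a\|^2 .
\end{equation}

\begin{lemma}\label{le:equi}
If $a$ is measurable and $F\subset\{a\ne0\}$ has finite measure, then
\[
\lim_{\delta\to0}\limsup_{\eps\to0}\big|F\cap\{|\re(e^{it/\eps^2}a)|\le\delta\}\big|=0 .
\]
In particular \eqref{eq:conv} implies \eqref{eq:convsign}.
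\end{lemma}

\begin{proof}
Write $a=|a|e^{i\vartheta}$ on $F$. For every integer $n\neq0$ we have $\int_Fe^{in(t/\eps^2+\vartheta)}\to0$, so the phase $t/\eps^2+\vartheta$ equidistributes modulo $2\pi$. On the set in the statement, either $|a|\le\sqrt\delta$ or $|\cos(t/\eps^2+\vartheta)|\le\sqrt\delta$. This gives the first claim. For the second one, consider a point of the set in \eqref{eq:convsign}. Either it lies in $\Phi_j^{-1}(\Om_j)\setminus\{a\ne0\}$, or it lies in the set just considered with $F=\{a\neq 0\}$, or the two functions in \eqref{eq:conv} differ there by at least $\delta$.
\end{proof}

\subsection{The Stein-Tomas inequality and its inverse}
Let
\[
\Ec f(x):=(2\pi)^{-d/2}\int_{\Sph}e^{ix\cdot\xi}f(\xi)\,d\mathcal H^{d-1}(\xi),\qquad p:=\frac{2(d+1)}{d-1}.
\]
By the Stein-Tomas theorem \cite{Tomas,Stein}, $\Ec$ is bounded from $L^2(\Sph)$ to $L^p(\R^d)$. For this exponent H\"older's inequality reads
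\begin{equation}\label{eq:holder}
\|v\|_{L^2(F)}\le|F|^{\frac1{d+1}}\|v\|_{L^p}.
\end{equation}

\begin{theorem}[\cite{FLS}]\label{thm:FLS}
Let $f_j$ be unit vectors in $L^2(\Sph)$ with $\liminf\|\Ec f_j\|_{L^p}>0$. Up to a subsequence, there are unit vectors $h_j\in L^2(\Sph)$, isometries $g_j$ of $\R^d$, numbers $\delta_j>0$ and $W\in L^p(\R^d)$ such that
\[
\liminf|\langle f_j,h_j\rangle|>0,\qquad
\delta_j^{-\frac{d-1}2}\,|\Ec h_j|\circ g_j\circ D_{\delta_j}^{-1}\to W\quad\text{in }L^p(\R^d).
\]
\end{theorem}

We explain how this formulation is read from \cite{FLS}. There, $\mathcal B_{R,\delta}$ denotes the unitary map which transplants a pair of functions on $\R^{d-1}$, dilated by $\delta$, to two opposite hemispheres with poles $\pm Re_d$. The compactness result \cite[Definition 2.3 and Section 5]{FLS} gives points $x_j$, orthogonal maps $R_j$ and bounded $\delta_j>0$ such that a subsequence of $\mathcal B_{R_j,\delta_j}^{-1}(e^{-ix_j\cdot\xi}f_j)$ has a weak limit $(\varphi^+,\varphi^-)\ne0$. If, say, $\varphi^+\ne0$, take $h_j=e^{ix_j\cdot\xi}\mathcal B_{R_j,\delta_j}(\varphi^+,0)/\|\varphi^+\|$ and $g_j(x)=R_jx-x_j$. When $\delta_j\to0$ the convergence in $L^p$ is \cite[Proposition 4.1]{FLS}. When $\delta_j\to\delta>0$ it follows from the Stein-Tomas theorem and the continuity of dilations.

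\section{A surgery result}\label{sec:surgery}
This section is independent of the symbol $P$. Its aim is the following approximation theorem.

\begin{theorem}\label{thm:surgery}
Let $a\in X$ and assume that $\omega:=\{a\ne0\}$ has finite measure. Then there are $a_n\in C_c^\infty(\R^d;\CC)$ such that
\[
\|a_n-a\|+\|Sa_n-Sa\|+|\supp a_n\,\triangle\,\omega|\to0 .
\]
In particular
\begin{equation}\label{eq:FK}
|\{a\ne0\}|^{\gamma}\,\|Sa\|^2\ge\Lambda_d\|a\|^2 .
\end{equation}
\end{theorem}

We use the function $G(\zeta):=\log(1+|\zeta|^2)$ on $\CC$. It satisfies
\begin{equation}\label{eq:G}
|G(\zeta_1)-G(\zeta_2)|\le\big||\zeta_1|^2-|\zeta_2|^2\big|,\qquad G\Big(\frac{\zeta_1+\zeta_2}2\Big)\le G(\zeta_1)+|\zeta_2|^2 .
\end{equation}

\subsection{An almost monotonicity formula}
Let $\Pc_\sigma$ be the Poisson semigroup on $\R$, with multiplier $e^{-\sigma|\tau|}$.

\begin{lemma}\label{le:poisson}
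For all $u\in L^2(\R;\CC)$ and $\lambda,\sigma>0$,
\[
\int_\R\Big[G\Big(\frac{\Pc_\sigma u}{\lambda+\sigma}\Big)-\Pc_\sigma G\Big(\frac u\lambda\Big)\Big]_+dt\le4\log\Big(1+\frac\sigma\lambda\Big)\int_0^\infty\tau^2|\widehat u|^2\,d\tau .
\]
\end{lemma}

\begin{proof}
Call $I$ the last integral. By \eqref{eq:G} the left-hand side is continuous in $L^2$, so we may assume that $\widehat u\in C_c^\infty$. The function $F(t,r):=\Pc_ru(t)$ is bounded and harmonic in $\{r>0\}$, and continuous up to the boundary. Put
\[
F_\pm:=(\partial_r\pm i\partial_t)F,\qquad \mu:=\lambda+r,\qquad b:=F/\mu,\qquad R:=\mu^2+|F|^2 .
\]
The Fourier transform of $F_+(\cdot,r)$ is $-2\tau_+e^{-r|\tau|}\widehat u$, hence $\|F_+(\cdot,r)\|^2\le4I$. We have $\Delta R=2+|F_+|^2+|F_-|^2$ and, by the Cauchy-Schwarz inequality,
\[
|\nabla R|^2=\big|\mu(2+\overline bF_+)+F\overline{F_-}\big|^2\le R\big(|2+\overline bF_+|^2+|F_-|^2\big).
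\]
Therefore $V:=G(b)=\log R-2\log\mu$ satisfies
\[
\Delta V\ge\frac{2+|F_+|^2-|2+\overline bF_+|^2}{R}+\frac2{\mu^2}
=\frac{2|b-F_+|^2}{R}-\frac{|F_+|^2}{\mu^2}\ge-\frac{|F_+|^2}{\mu^2}.
\]
Let $W\ge0$ be the Green potential of $|F_+|^2/\mu^2$ in the half-plane. The integral in $t$ of the Green function with arguments $(t,\sigma)$ and $(t',r)$ equals $\min\{r,\sigma\}$. Hence
\[
\int_\R W(t,\sigma)\,dt\le4I\int_0^\infty\frac{\min\{r,\sigma\}}{(\lambda+r)^2}\,dr=4I\log\Big(1+\frac\sigma\lambda\Big).
\]
The function $V-\Pc_r[V(\cdot,0)]-W$ is subharmonic and bounded above, and its upper limit at every point of $\{r=0\}$ is nonpositive. So it is nonpositive, and the lemma follows.
\end{proof}

We apply the lemma along lines with direction $(v,1)$, where $v\in\R^{d-1}$. Let
\[
\varrho_v:=\tau+v\cdot\eta-\tfrac12|v|^2=\varrho-\tfrac12|\eta-v|^2 .
\]
Then $(\varrho_v)_+\le|\varrho|$ and
\begin{equation}\label{eq:close}
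\big|e^{-\sigma|\varrho_v|}-e^{-\sigma|\eta-v|^2/2}\big|\le\sigma|\varrho| .
\end{equation}
We denote by $\Tc^v_\sigma$ the Fourier multiplier $e^{-\sigma|\varrho_v|}$ on $\R^d$, and we set
\[
\Pc^v_\sigma\phi(y,t):=\frac1\pi\int_\R\frac{\sigma}{\sigma^2+r^2}\,\phi(y+rv,t+r)\,dr .
\]
If $\phi$ is bounded and Lipschitz, then it is $\frac12$-H\"older continuous, so that
\begin{equation}\label{eq:weight}
\|\Pc^v_\sigma\phi-\phi\|_{L^\infty}\le C_\phi\,\big(\sigma(1+|v|)\big)^{1/2}.
\end{equation}

\begin{lemma}\label{le:mono}
For $b\in X$, $v\in\R^{d-1}$, $\lambda,\sigma>0$ and measurable $\phi\colon\R^d\to[0,1]$,
\[
\int\phi\,G\Big(\frac{\Tc^v_\sigma b}{\lambda+\sigma}\Big)\le\int(\Pc^v_\sigma\phi)\,G\Big(\frac b\lambda\Big)+4\log\Big(1+\frac\sigma\lambda\Big)\|Sb\|^2 .
\]
\end{lemma}

\begin{proof}
Let $u_y(t):=e^{-it|v|^2/2}b(y+tv,t)$. This unitary change of unknown sends the frequency $(\eta,\tau)$ to $(\eta,\varrho_v)$, and so it turns $\Tc_\sigma^v$ into $\Pc_\sigma$. Apply Lemma~\ref{le:poisson} to $u_y$, integrate in $y$, and use $(\varrho_v)_+\le|\varrho|$ and the symmetry of $\Pc_\sigma^v$.
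\end{proof}

\subsection{Smallness of the regularization outside the support}
Let $a$ and $\omega$ be as in Theorem~\ref{thm:surgery}, and let $\mathbb B$ be the closed unit ball of $\CC^d$. For $0<s\le1$ and $z=(z',z_d)\in\mathbb B$, let $H_s(\cdot,z)$ be obtained from $a$ by the Fourier multiplier
\[
M_z(\eta):=\exp\big(i\sqrt s\,z'\cdot\eta-\tfrac12s(3+iz_d)|\eta|^2\big).
\]
This multiplier acts only in $y$ and has Gaussian decay. Thus $H_s(x,\cdot)$ is holomorphic near $\mathbb B$ for every $x=(y,t)$ such that $a(\cdot,t)\in L^2$, that is, for a.e.\ $x$. We define
\[
a_s:=H_s(\cdot,0)=e^{3s\Delta_y/2}a,\qquad N_s(x):=\frac1s\sup_{z\in\frac12\mathbb B}|H_s(x,z)| .
\]

\begin{proposition}\label{prop:key}
There is $C=C(d)$ such that, for every Lipschitz function $\phi\colon\R^d\to[0,1]$ and every $\kappa>0$,
\[
\liminf_{s\to0}\int\phi\,\min\{\kappa^2,N_s^2\}\le C\Big(\kappa^2\int_\omega\phi+\|Sa\|^2\Big).
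\]
\end{proposition}

\begin{proof}
Replacing $a$ by $a/\kappa$, we may take $\kappa=1$. Set
\[
b_s:=\Tc_s^0a,\qquad\Psi(s):=\int\phi\,G\Big(\frac{b_s}{2s}\Big)\in[0,\infty),
\]
and note that $\|Sb_s\|\le\|Sa\|$.

\smallskip
\noindent{\it Step 1: good scales.}
For $s\le1$ we have $G(a/s)\le2\log(1/s)\one_\omega+|a|^2$. Lemma~\ref{le:mono} with $v=0$ and $\lambda=\sigma=s$, together with \eqref{eq:weight}, gives
\begin{equation}\label{eq:Psi}
\Psi(s)\le2\log(1/s)\int_\omega\phi+O(1),\qquad \int G\Big(\frac{b_s}{2s}\Big)=O(\log(1/s))
\end{equation}
as $s\to0$. The second bound is the first one with $\phi=1$. Summing the differences $\Psi(s)-\Psi(80s)$ over $s=80^{-1},\dots,80^{-n}$ and dividing by $n$, we obtain
\begin{equation}\label{eq:good}
\liminf_{s\to0}\big(\Psi(s)-\Psi(80s)\big)\le2\log80\int_\omega\phi .
\end{equation}

\smallskip
\noindent{\it Step 2: an upper bound on the whole ball.}
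We claim that, uniformly in $z\in\mathbb B$,
\begin{equation}\label{eq:up}
\int\phi\,G\Big(\frac{H_s(\cdot,z)}{20s}\Big)\le\Psi(s)+5\|Sa\|^2+o(1).
\end{equation}
Put
\[
\beta:=2-\im z_d,\qquad v:=-\frac{\im z'}{\beta\sqrt s},\qquad c_0:=e^{|\im z'|^2/(2\beta)},\qquad h:=D_{\sqrt s}\re z.
\]
Then $1\le\beta\le3$, $|v|\le s^{-1/2}$, $c_0\le2$ and $|h|\le\sqrt s$. Completing the square, we find
\[
M_z=c_0\,e^{i\sqrt s\re z'\cdot\eta}\;e^{-is\re z_d|\eta|^2/2}\;e^{-s|\eta|^2/2}\;e^{-\beta s|\eta-v|^2/2}.
\]
We replace the last three factors by $e^{is\tau\re z_d}$, $e^{-s|\tau|}$ and $e^{-\beta s|\varrho_v|}$. By \eqref{eq:close}, this changes $M_z$ by at most $c_0(2+\beta)s|\varrho|\le10s|\varrho|$. Hence
\[
H_s(\cdot,z)=c_0(\Tc^v_{\beta s}b_s)(\cdot+h)+f,\qquad\|f\|\le10s\|Sa\| .
\]
Since $c_0/10\le1/(2+\beta)$, inequality \eqref{eq:G} yields
\[
\int\phi\,G\Big(\frac{H_s(\cdot,z)}{20s}\Big)\le\int\phi(\cdot-h)\,G\Big(\frac{\Tc^v_{\beta s}b_s}{2s+\beta s}\Big)+\|Sa\|^2 .
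\]
Now apply Lemma~\ref{le:mono} with $\lambda=2s$ and $\sigma=\beta s$, noting that $4\log(5/2)<4$. By \eqref{eq:weight}, the weight $\Pc^v_{\beta s}[\phi(\cdot-h)]$ differs from $\phi$ by $O(s^{1/4})$. By \eqref{eq:Psi}, replacing it by $\phi$ costs $O(s^{1/4}\log(1/s))$. This proves \eqref{eq:up}.

\smallskip
\noindent{\it Step 3: a lower bound at the center.}
We have $b_{80s}=\Tc^0_{77s}b_{3s}$. Lemma~\ref{le:mono} with $\lambda=80s$ and $\sigma=77s$, followed by \eqref{eq:weight} and \eqref{eq:Psi}, gives
\[
\Psi(80s)\le\int\phi\,G\Big(\frac{b_{80s}}{157s}\Big)\le\int\phi\,G\Big(\frac{b_{3s}}{80s}\Big)+3\|Sa\|^2+o(1).
\]
By \eqref{eq:close}, $\|b_{3s}-a_s\|\le3s\|Sa\|$. So \eqref{eq:G} implies
\begin{equation}\label{eq:down}
\Psi(80s)\le\int\phi\,G\Big(\frac{a_s}{40s}\Big)+4\|Sa\|^2+o(1).
\end{equation}

\smallskip
\noindent{\it Step 4: conclusion.}
Let $A_s(x)$ be the mean over $\mathbb B$ of the function $G(H_s(x,\cdot)/20s)$, which is nonnegative and subharmonic. The mean value inequality, on $\mathbb B$ and on balls of radius $1/2$, gives
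\[
G\Big(\frac{a_s}{20s}\Big)\le A_s,\qquad G\Big(\frac{N_s}{20}\Big)\le4^dA_s .
\]
The first inequality implies $G(a_s/40s)\le\log\big((3+e^{A_s})/4\big)$. Using then the second one,
\[
A_s-G\Big(\frac{a_s}{40s}\Big)\ge-\log\Big(\frac14+\frac34e^{-A_s}\Big)\ge\frac34\big(1-e^{-A_s}\big)\ge c(d)\min\{1,N_s^2\}.
\]
We multiply by $\phi$ and integrate. By \eqref{eq:up}, averaged in $z$, and \eqref{eq:down},
\[
c(d)\int\phi\min\{1,N_s^2\}\le\Psi(s)-\Psi(80s)+9\|Sa\|^2+o(1).
\]
The proposition follows from \eqref{eq:good}.
\end{proof}

\subsection{The cut}
\begin{proof}[Proof of Theorem~\ref{thm:surgery}]
\noindent{\it Step 1: choice of the cutoff.}
Let $\kappa>2$. Choose a compact set $\omega_0$ and an open set $\omega_1$ with $\omega_0\subset\omega\subset\omega_1$ and $|\omega_1\setminus\omega_0|\le\kappa^{-3}$. Apply Proposition~\ref{prop:key} with $\phi=0$ on $\omega_0$ and $\phi=1$ outside $\omega_1$. There are a constant $C_a$, independent of $\kappa$, and arbitrarily small values of $s$ such that
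\[
\int_1^\kappa2L\,\big|\{N_s>L\}\setminus\omega_1\big|\,dL\le\int_{\R^d\setminus\omega_1}\min\{\kappa^2,N_s^2\}\le C_a .
\]
For each such $s$ there is then $L\in[1,\kappa]$ with $L^2|\{N_s>L\}\setminus\omega_1|\le C_a/\log\kappa$. Fix a probability density $\psi\in C_c^\infty(B_{1/4})$ on $\R^d$, and set
\[
\mathcal B:=\omega_1\cup\{N_s>L\},\qquad\theta(x):=\int_{\R^d}\one_{\mathcal B}(x-D_{\sqrt s}z)\,\psi(z)\,dz .
\]
Since translations are continuous on $L^1$, for fixed $\kappa$ and $s\to0$ we have
\[
L^2\|\theta-\one_\omega\|_{L^1}\le L^2|\mathcal B\setminus\omega|+o(1)\le\frac{C_a}{\log\kappa}+\frac1\kappa+o(1).
\]
So we can choose $s=s(\kappa)\le1/\kappa$, and the corresponding $L=L(\kappa)\ge1$, in such a way that
\begin{equation}\label{eq:theta}
L^2\|\theta-\one_\omega\|_{L^1}\to0\qquad\text{as }\kappa\to\infty .
\end{equation}
From now on all limits are taken as $\kappa\to\infty$.

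Let $\chi:=\chi_0\circ\theta$, where $\chi_0\colon[0,1]\to[0,1]$ is a fixed smooth function equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. As $|\mathcal B|<\infty$, the function $\theta$ is smooth and tends to zero at infinity. Hence $\chi\in C_c^\infty$. Moreover
\[
\sqrt s\,|\nabla_y\chi|+s|S\chi|\le C\one_Y,\qquad Y:=\{\tfrac13\le\theta\le\tfrac23\}.
\]
By \eqref{eq:theta} and Chebyshev's inequality,
\begin{equation}\label{eq:measures}
L^2|Y|\to0,\qquad|\supp\chi\setminus\omega|\to0,\qquad|\omega\setminus\{\chi=1\}|\to0 .
\end{equation}

\smallskip
\noindent{\it Step 2: size of $a_s$ on $Y$.}
For real $z\in B_{1/4}$, let $f_z$ be obtained from $a$ by the multiplier $s^{-1}e^{-3s|\eta|^2/2}(1-e^{-isz_d\varrho})$. Comparing multipliers, we see that
\begin{align*}
a_s(x)&=H_s(x-D_{\sqrt s}z,z)+sf_z(x),\\
\sqrt s\,\nabla_ya_s(x)&=(\nabla_{z'}H_s)(x-D_{\sqrt s}z,z)+s^{3/2}\nabla_yf_z(x).
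\end{align*}
By dominated convergence, $f_z\to-iz_dSa$ and $\sqrt s\,\nabla_yf_z\to0$ in $L^2$, and both have norm at most $\|Sa\|$. Therefore
\[
\Gamma_s:=\int\big(|f_z|+\sqrt s\,|\nabla_yf_z|\big)\psi(z)\,dz
\]
converges in $L^2$. Since $|Y|\to0$, it follows that $\|\Gamma_s\|_{L^2(Y)}\to0$.

If $x\in Y$, the points $z$ such that $x-D_{\sqrt s}z\notin\mathcal B$ have $\psi$-measure at least $1/3$. For these points $N_s(x-D_{\sqrt s}z)\le L$. By Cauchy's estimates, the two terms above which involve $H_s$ are then bounded by $CsL$. Averaging over these $z$, we get
\[
s^{-1}|a_s|+s^{-1/2}|\nabla_ya_s|\le CL+3\Gamma_s\qquad\text{a.e.\ on }Y.
\]

\smallskip
\noindent{\it Step 3: conclusion.}
Since $S(\chi a_s)=\chi Sa_s+a_sS\chi+\nabla_y\chi\cdot\nabla_ya_s$, we obtain
\[
\|S(\chi a_s)-\chi Sa_s\|\le CL|Y|^{1/2}+C\|\Gamma_s\|_{L^2(Y)}\to0 .
\]
Now $a_s\to a$ and $Sa_s\to Sa$ in $L^2$, while $\chi\to\one_\omega$ in measure by \eqref{eq:measures}. Hence $\chi a_s\to a$ and $S(\chi a_s)\to\one_\omega Sa$ in $L^2$. As $S(\chi a_s)\to Sa$ in the sense of distributions, the last limit equals $Sa$.

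The functions $\chi a_s$ have compact support, so a sufficiently fine mollification enlarges their support by an arbitrarily small measure. This gives $a_n\in C_c^\infty$ with $a_n\to a$ and $Sa_n\to Sa$ in $L^2$, and with $|\supp a_n\setminus\omega|\to0$. Finally $|\omega\setminus\supp a_n|\to0$, because $a_n\to a$ in measure and $a\ne0$ on $\omega$. Inequality \eqref{eq:FK} follows from \eqref{eq:Lambda} applied to $a_n$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{lemma}\label{le:recovery}
If $a\in C_c^\infty(\R^d;\CC)$, then $\eps^{-4}Q(U_\eps a)\to\|Sa\|^2$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Write $a=a'+a''$, where $\widehat{a'}$ is the restriction of $\widehat a$ to $\{|(\eta,\tau)|\le\eps^{-1/2}\}$. Since $\widehat a$ is a Schwartz function, $|\widehat{a''}|^2\le C_N\eps^N(1+|\xi_\eps|)^{-N_0}$ for every $N$. By (P3), taking $N$ large,
\[
Q(U_\eps a'')\le2Q(J_\eps a'')\le C_N\eps^{N-d-1}=o(\eps^4).
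\]
The spectrum of $J_\eps a'$ lies within distance $\eps^{1/2}$ of $e_d$, and that of its conjugate lies near $-e_d$. So for small $\eps$
\[
\eps^{-4}Q(U_\eps a')=\eps^{-4}Q(J_\eps a')=\int\eps^{-4}P(|\xi_\eps|)\,|\widehat{a'}|^2\,d\eta d\tau .
\]
On the support of $\widehat{a'}$, (P1) gives $\eps^{-4}P(|\xi_\eps|)\le C(|\tau|+|\eta|^2)^2$. We conclude by \eqref{eq:symbol} and dominated convergence.
\end{proof}

\begin{proposition}\label{prop:upper}
The upper limit in Theorem~\ref{thm:general}(ii) is at most $\Lambda_d$, even if only bounded sets are allowed. Moreover, Theorem~\ref{thm:general}(iv) holds.
\end{proposition}

\begin{proof}
By scale invariance there are $a_n\in C_c^\infty$ with $\|a_n\|=1$, $|\supp a_n|<1$ and $\|Sa_n\|^2\to\Lambda_d$. Choose bounded open sets $\omega_n\supset\supp a_n$ of measure one. With $\eps=m^{-1/(d+1)}$, the set $D_\eps^{-1}\omega_n$ has measure $m$ and contains the support of $U_\eps a_n$. Since $m^\gamma=\eps^{-4}$, the first claim follows from Lemma~\ref{le:recovery} and \eqref{eq:RL}.

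Now let $a$ be an optimal envelope. Take the approximations given by Theorem~\ref{thm:surgery}, normalize them, and dilate them by factors tending to one. In this way we can arrange in addition that $a_n\to a$ in $L^2$. Then $|\{a\ne0\}\setminus\omega_n|\to0$, and so $|\omega_n\triangle\{a\ne0\}|\to0$. If $n=n(j)\to\infty$ slowly enough, the sets $\Om_j=D_{\eps_j}^{-1}\omega_{n}$ and the functions $u_j=U_{\eps_j}a_n/\|U_{\eps_j}a_n\|$ satisfy $m_j^\gamma Q(u_j)\to\Lambda_d$ and \eqref{eq:conv}, with $g_j$ the identity. Lemma~\ref{le:equi} gives \eqref{eq:convsign}.
\end{proof}

\section{Concentration on tubes}\label{sec:tubes}
Throughout this section $\eps_j\to0$, and $u_j$ are real functions such that
\begin{equation}\label{eq:standing}
\|u_j\|=1,\qquad u_j=0\text{ a.e.\ outside }\Om_j,\qquad|\Om_j|=m_j=\eps_j^{-(d+1)},\qquad\eps_j^{-4}Q(u_j)\to E<\infty .
\end{equation}
By \eqref{eq:Plower}, for every $M>0$ and all large $j$,
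\begin{equation}\label{eq:shell}
\int_{||\xi|-1|>M\eps_j^2}|\widehat u_j|^2\,d\xi\le\frac C{M^2},
\end{equation}
with $C$ independent of $M$. An \emph{$\eps$-tube} is the image of $D_\eps^{-1}Z_1$ under an isometry.

\subsection{Finitely many tubes carry the mass}
We say that a sequence of measurable sets $F_j$ is \emph{diffuse} if $|F_j|=O(m_j)$ and $\sup_T|F_j\cap T|=o(m_j)$, the supremum being taken over all $\eps_j$-tubes.

\begin{lemma}\label{le:diffuse}
If $(F_j)$ is diffuse, then $\int_{F_j}u_j^2\to0$.
\end{lemma}

\begin{proof}
\noindent{\it Step 1.} Let $\nu_j$ be the norm of $\Ec\colon L^2(\Sph)\to L^2(F_j)$. We claim that $\eps_j\nu_j\to0$. Suppose instead that $\nu_j\ge c/\eps_j$ along a subsequence. The operator is Hilbert-Schmidt, so there are unit vectors $f_j$ with $\Ec^*\one_{F_j}\Ec f_j=\nu_j^2f_j$. By \eqref{eq:holder}, $\liminf\|\Ec f_j\|_{L^p}>0$. Let $h_j,g_j,\delta_j,W$ be given by Theorem~\ref{thm:FLS}. Then
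\[
\nu_j^2|\langle f_j,h_j\rangle|=\Big|\int_{F_j}\Ec f_j\,\overline{\Ec h_j}\Big|\le\nu_j\|\Ec h_j\|_{L^2(F_j)},
\]
so $\|\Ec h_j\|_{L^2(F_j)}\ge c_1/\eps_j$ for some $c_1>0$. Put
\[
W_j:=\delta_j^{-\frac{d-1}2}|\Ec h_j|\circ g_j\circ D_{\delta_j}^{-1},\qquad\widetilde F_j:=D_{\delta_j}g_j^{-1}(F_j),\qquad\rho_j:=\delta_j/\eps_j .
\]
A change of variables gives $\|W_j\|_{L^2(\widetilde F_j)}\ge c_1\rho_j$ and $|\widetilde F_j|\le C\rho_j^{d+1}$.

Choose a bounded function $W'$, supported in some $Z_R$, which is close to $W$ in $L^p$. By \eqref{eq:holder} we can ensure that $\|W_j-W'\|_{L^2(\widetilde F_j)}\le c_1\rho_j/2$ for large $j$. Then
\[
\frac{c_1^2}4\rho_j^2\le\|W'\|^2_{L^2(\widetilde F_j)}\le C|\widetilde F_j\cap Z_R|\le C\min\{1,\rho_j^{d+1}\}.
\]
Since $d+1>2$, the numbers $\rho_j$ are bounded above and away from zero, and so is $|\widetilde F_j\cap Z_R|$. Thus $F_j$ meets $g_j(D_{\delta_j}^{-1}Z_R)$ in a volume at least $cm_j$. The latter set is covered by a bounded number of $\eps_j$-tubes, which contradicts diffuseness.

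\smallskip
\noindent{\it Step 2.} For any choice of $r_j\in[\frac12,2]$ the sequence $(r_jF_j)$ is diffuse. By Step 1,
\[
\|(\Ec f)(r\,\cdot)\|_{L^2(F_j)}\le o(\eps_j^{-1})\|f\|_{L^2(\Sph)}
\]
uniformly in $f$ and $r\in[\frac12,2]$. Let $u_j^M$ be the part of $u_j$ with frequencies in $\{||\xi|-1|\le M\eps_j^2\}$. In polar coordinates,
\[
u_j^M(x)=\int_{|r-1|\le M\eps_j^2}\Ec[\widehat u_j(r\,\cdot)](rx)\,r^{d-1}dr .
\]
The Minkowski and Cauchy-Schwarz inequalities give $\|u_j^M\|_{L^2(F_j)}\le o(\eps_j^{-1})(M\eps_j^2)^{1/2}\to0$. We conclude by \eqref{eq:shell}, letting $M\to\infty$.
\end{proof}

\begin{proposition}\label{prop:finite}
For every $\delta>0$ there is $K$ such that, for all large $j$, the integral of $u_j^2$ over a suitable union of $K$ $\eps_j$-tubes is at least $1-\delta$.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there are $K_j\to\infty$ such that no union of $K_j$ tubes has this property. Remove from $\Om_j$, one after the other, tubes which meet the remaining set in a volume greater than $m_j/K_j$. This procedure stops after at most $K_j$ steps. The remaining sets $F_j$ are diffuse and satisfy $\int_{F_j}u_j^2\ge\delta$, which contradicts Lemma~\ref{le:diffuse}.
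\end{proof}

\subsection{Envelopes}
A \emph{frame} is a sequence $(g_j)$ of isometries. Given a frame, we write
\[
\Phi_j:=g_j\circ D_{\eps_j}^{-1},\qquad T_j(R):=\Phi_j(Z_R),\qquad a_j:=\sqrt2\,J_{\eps_j}^{-1}(u_j\circ g_j).
\]
Up to a subsequence, $a_j$ converges weakly in $L^2$. We call its limit $a$ the \emph{envelope} of the frame. We also define real functions $v_j$ by
\[
\widehat v_j:=\eps_j^{-2}\sign(|\xi|-1)\sqrt{P(|\xi|)}\;\widehat u_j,\qquad\text{so that }\|v_j\|^2\to E .
\]

\begin{lemma}\label{le:envelope}
The envelope $a$ of a frame has the following properties.
\begin{itemize}
\item[(a)] $a\in X$, and $\sqrt2\,J_{\eps_j}^{-1}(v_j\circ g_j)\rightharpoonup-Sa$ in $L^2$.
\item[(b)] $m_j^{1/2}u_j\circ\Phi_j-\sqrt2\re(e^{it/\eps_j^2}a)\to0$ in $L^2(Z_R)$ for every $R$. In particular $\int_{T_j(R)}u_j^2\to\int_{Z_R}|a|^2$.
\item[(c)] $|(\{a\ne0\}\cap Z_R)\setminus\Phi_j^{-1}(\Om_j)|\to0$ for every $R$.
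\end{itemize}
\end{lemma}

\begin{proof}
Radial multipliers commute with isometries, so we may assume that $g_j$ is the identity. We write $\eps=\eps_j$.

(a) The functions $\sqrt2J_\eps^{-1}v_j$ are bounded in $L^2$. Their Fourier transforms are $\widehat a_j$ times a multiplier which converges to $\varrho$ locally uniformly, by (P1) and \eqref{eq:symbol}. This proves (a).

(b) Fix $N\ge4$. Let $\Pi_N$ be the Fourier projection onto $\{|\eta|\le N,\ |\tau|\le N^2\}$, and let $\Xi:=\{|\xi'|\le N\eps,\ |\xi_d-1|\le N^2\eps^2\}$. Since $u_j$ is real, for large $j$ we have
\[
u_j=U_\eps\Pi_Na_j+r_j,
\]
where $\widehat r_j$ is the restriction of $\widehat u_j$ to the complement of $\Xi\cup(-\Xi)$. By weak convergence, $\Pi_Na_j\to\Pi_Na$ pointwise and boundedly, hence in $L^2(Z_R)$. As $\Pi_Na\to a$ when $N\to\infty$, it is enough to prove that
\begin{equation}\label{eq:smoothing}
\limsup_{j\to\infty}\int_{T_j(R)}|r_j|^2\le\frac{C(1+R)}{\sqrt N}.
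\end{equation}

By \eqref{eq:shell}, the frequencies outside the shell $\Sigma:=\{||\xi|-1|\le\sqrt N\eps^2\}$ contribute at most $C/N$. If $\xi\in\Sigma$ and $|\xi'|\le N\eps$, then for large $j$
\[
\big||\xi_d|-1\big|\le\sqrt N\eps^2+\frac{|\xi'|^2}{|\xi|+|\xi_d|}\le\Big(\sqrt N+\frac23N^2\Big)\eps^2\le N^2\eps^2,
\]
so $\xi\in\Xi\cup(-\Xi)$. Hence $\Sigma\setminus(\Xi\cup(-\Xi))$ can be split into $d-1$ sets $\Sigma_n$ with $|\xi_n|\ge N\eps/\sqrt{d}$ on $\Sigma_n$.

On the intersection of $\Sigma_n$ with a line parallel to $e_n$, the quantity $\xi_n^2$ ranges in an interval of length $4\sqrt N\eps^2$. So this intersection has length at most $C\eps/\sqrt N$. Use the Cauchy-Schwarz inequality in $\xi_n$ and Plancherel's theorem in the other variables. It follows that the part of $u_j$ with frequencies in $\Sigma_n$ has squared $L^2$ norm at most $C\eps/\sqrt N$ on every hyperplane $\{x_n=\text{const}\}$. Integration over $|x_n|\le R/\eps$ gives \eqref{eq:smoothing}. The last claim in (b) follows from \eqref{eq:RL} applied to $\one_{Z_R}a$.

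(c) On the set in question $u_j\circ\Phi_j$ vanishes. By (b), for every $\delta>0$ the part of this set where $|\re(e^{it/\eps^2}a)|>\delta$ has vanishing measure. The remaining part is controlled by Lemma~\ref{le:equi}.
\end{proof}

\subsection{Interaction between different tubes}
Two frames, with cylinders $T_j(R)$ and $T_j'(R)$, are \emph{separated} if $|T_j(R)\cap T'_j(R)|=o(m_j)$ for every $R$.

\begin{lemma}\label{le:frames}
If two frames are not separated, then along a subsequence the following holds: for every $R$ there is $R'$ such that $T'_j(R)\subset T_j(R')$ for all $j$.
\end{lemma}

\begin{proof}
For some $R_0$, along a subsequence, the convex sets $K_j:=\Phi_j^{-1}(T'_j(R_0))$ satisfy $|K_j\cap Z_{R_0}|\ge c>0$. A convex subset of $Z_{R_0}$ of volume at least $c$ contains a ball of fixed radius. The set $K_j$ has volume $|Z_{R_0}|$, and it contains the convex hull of this ball with any of its points. So the sets $K_j$ are uniformly bounded. The same is then true of $\Phi_j^{-1}(T_j'(R))$, which is the dilation of $K_j$ about its center by the factor $R/R_0$.
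\end{proof}

\begin{lemma}\label{le:additive}
If $a^1,\dots,a^K$ are the envelopes of pairwise separated frames, then
\[
\sum_n\|a^n\|^2\le1,\qquad\sum_n|\{a^n\ne0\}|\le1,\qquad\sum_n\|Sa^n\|^2\le E .
\]
\end{lemma}

\begin{proof}
Denote the frames by $(g_j^n)$ and their cylinders by $T_j^n(R)$. By Lemma~\ref{le:envelope}(c),
\[
|\{a^n\ne0\}\cap Z_R|\le\liminf m_j^{-1}|\Om_j\cap T_j^n(R)| .
\]
We sum over $n$, use the separation, and let $R\to\infty$. This gives the second inequality.

Next take $\psi^n\in C_c^\infty$ and set $\varphi_j^n:=(U_{\eps_j}\psi^n)\circ(g_j^n)^{-1}$. These functions are bounded by $Cm_j^{-1/2}$ and supported in $T^n_j(R)$ for some $R$. Hence they are asymptotically orthogonal, and $\|\varphi_j^n\|\to\|\psi^n\|$ by \eqref{eq:RL}. Since $v_j$ is real, Lemma~\ref{le:envelope}(a) gives $\langle v_j,\varphi_j^n\rangle\to-\re\langle Sa^n,\psi^n\rangle$. Expanding $\|v_j-\sum_n\varphi_j^n\|^2\ge0$, we obtain
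\[
E\ge\sum_n\big(-2\re\langle Sa^n,\psi^n\rangle-\|\psi^n\|^2\big).
\]
Letting $\psi^n\to-Sa^n$ proves the third inequality. The same argument with $u_j$ in place of $v_j$ proves the first one.
\end{proof}

\section{Sharp lower bound and convergence to a needle}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\noindent{\it Step 1: decomposition.}
Let $u_j$ satisfy \eqref{eq:standing} and let $\delta\in(0,1)$. The tubes of Proposition~\ref{prop:finite} define finitely many frames. Whenever two of them are not separated, we pass to the subsequence of Lemma~\ref{le:frames} and discard one of the two. After finitely many steps we are left with pairwise separated frames whose cylinders $T_j^n(R)$, for some $R$, cover all the original tubes. Along a further subsequence they have envelopes $a^n$. We drop those which vanish identically, and set $\mu_n:=|\{a^n\ne0\}|$. By Lemma~\ref{le:envelope}(b), Lemma~\ref{le:additive} and \eqref{eq:FK},
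\begin{equation}\label{eq:final}
\sum_n\|a^n\|^2\ge1-\delta,\qquad\sum_n\mu_n\le1,\qquad E\ge\sum_n\|Sa^n\|^2\ge\Lambda_d\sum_n\mu_n^{-\gamma}\|a^n\|^2 .
\end{equation}

\smallskip
\noindent{\it Step 2: the energy.}
From \eqref{eq:final} we get $E\ge(1-\delta)\Lambda_d$ for all $\delta$, so $E\ge\Lambda_d$. Together with Proposition~\ref{prop:upper} this proves (ii), and shows that there are sequences with $E=\Lambda_d$. Since $S$ is injective, \eqref{eq:final} also gives $E>0$. Hence $\Lambda_d>0$.

\smallskip
\noindent{\it Step 3: a single frame.}
Let now $u_j$ be as in (iii). By Step 2, \eqref{eq:standing} holds with $E=\Lambda_d$. Order the envelopes so that $\mu_1$ is the largest of the $\mu_n$. Then $\mu_n\le1/2$ for $n\ge2$, and \eqref{eq:final} gives
\[
1\ge\|a^1\|^2+2^\gamma\big(1-\delta-\|a^1\|^2\big).
\]
Therefore $\|a^1\|^2\ge1-C_0\delta$, where $C_0=2^\gamma/(2^\gamma-1)$.

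Apply this once with $C_0\delta<1/2$. We obtain a subsequence and a frame $(g_j)$, which we now fix, whose envelope $a$ satisfies $\|a\|^2>1/2$. For any smaller $\delta$, a further subsequence has a frame whose envelope $a'$ satisfies $\|a'\|^2\ge1-C_0\delta$. The two frames are not separated, by the first inequality of Lemma~\ref{le:additive}. Lemma~\ref{le:frames} and Lemma~\ref{le:envelope}(b) then give $\|a\|\ge\|a'\|$. As $\delta$ is arbitrary, $\|a\|=1$.

\smallskip
\noindent{\it Step 4: convergence.}
Let $\mu:=|\{a\ne0\}|\le1$. By Lemma~\ref{le:additive} and \eqref{eq:FK},
\[
\Lambda_d\ge\|Sa\|^2\ge\Lambda_d\,\mu^{-\gamma}.
\]
So $\mu=1$ and $a$ is an optimal envelope. This completes the proof of (i).

By Lemma~\ref{le:envelope}(c), $|\{a\ne0\}\setminus\Phi_j^{-1}(\Om_j)|\to0$. Both sets have measure one, so the first limit in \eqref{eq:conv} holds. By Lemma~\ref{le:envelope}(b), the integral of $u_j^2$ outside $T_j(R)$ tends to $\int_{\R^d\setminus Z_R}|a|^2$, which is small for large $R$. Thus the local convergence in that lemma is global, which is the second limit in \eqref{eq:conv}. Lemma~\ref{le:equi} gives \eqref{eq:convsign}, and (iii) is proved. Part (iv) was proved in Proposition~\ref{prop:upper}.
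\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=(2\pi q)^{1/4}$ and $P(r)=\frac14(r-1/r)^2$. This symbol satisfies (P1)--(P3) in dimension three. Convolution with $|x|^{-1}$ is the multiplier $4\pi|\xi|^{-2}$, so for $\|u\|=1$
\[
E_q(u,\Om)=\int\Big(|\xi|^2+\frac{k^4}{|\xi|^2}\Big)|\widehat u|^2\,d\xi=2k^2+4k^2\,Q\big(k^{-3/2}u(\cdot/k)\big).
\]
When $|\Om|<\infty$ this form is continuous on $H_0^1(\Om)$. Hence $E_q(\Om)=2k^2+4k^2\lambda_P(k\Om)$. We apply Theorem~\ref{thm:general} with $d=3$, $\gamma=1$ and $m=k^3|B_1|$. Part (ii) gives
\[
e(q)=2k^2+\frac{4\Lambda_3+o(1)}{k|B_1|},
\]
which is \eqref{eq:expansion}. With $\eps_j=m_j^{-1/4}$ we have $k_jw_j=\eps_j^{-1}$ and $k_j\ell_j=\eps_j^{-2}$. So the remaining statements are part (iii), written in the original variables.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
For the plate, let $k=(\alpha/2)^{1/2}$ and $P(r)=\frac14(r^2-1)^2$. Then
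\[
|\xi|^4-\alpha|\xi|^2=-\frac{\alpha^2}4+4k^4P(|\xi|/k),
\]
and so $\lambda_1(\Om,\alpha)=-\alpha^2/4+4k^4\lambda_P(k\Om)$. For the second operator, let $k=e^{-1/(2s)}$ and define $P$ by
\[
|\xi|^{2s}\log|\xi|^2=-\frac1{es}+\frac{2s}e\,P(|\xi|/k).
\]
Both symbols satisfy (P1)--(P3), and we apply Theorem~\ref{thm:general} to the sets $k\Om$.
\end{proof}

\appendix
\section{Remarks on the optimal envelopes}\label{app}

\begin{proposition}
Let $a$ be an optimal envelope and $\omega=\{a\ne0\}$. Then $\langle Sa,S\psi\rangle=\Lambda_d\langle a,\psi\rangle$ for all $\psi\in X$ vanishing a.e.\ outside $\omega$. Moreover, up to a null set, $\omega$ is contained in a slab $\{|t|\le T\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:FK}, $a$ minimizes $\|S\psi\|^2/\|\psi\|^2$ on the linear space of such functions $\psi$. This gives the first claim.

Let $\chi=\chi(t)$ be real, bounded and Lipschitz. Then $S(\chi a)=\chi Sa+i\chi'a$, and testing with $\psi=\chi^2a$ we find $\|S(\chi a)\|^2=\Lambda_d\|\chi a\|^2+\|\chi'a\|^2$. If $\chi a\not\equiv0$, inequality \eqref{eq:FK} gives
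\begin{equation}\label{eq:IMS}
\Lambda_d\big(|\{\chi a\ne0\}|^{-\gamma}-1\big)\|\chi a\|^2\le\|\chi'a\|^2 .
\end{equation}
Put $\mu(T)=|\omega\cap\{t>T\}|$ and $M(T)=\int_{\{t>T\}}|a|^2$. Let $h>0$, and let $T$ be so large that $\mu(T)^\gamma\le1/2$ and $M(T)\le1/2$. In \eqref{eq:IMS} take first the piecewise linear $\chi$ which decreases from $1$ to $0$ on $[T,T+h]$, and then the one which increases from $0$ to $1$ on $[T+h,T+2h]$. We obtain
\[
\mu(T+h)\le Ch^{-2}M(T),\qquad M(T+2h)\le Ch^{-2}\mu(T+h)^\gamma M(T).
\]
Hence $M(T+2h)\le Ch^{-2-2\gamma}M(T)^{1+\gamma}$. By Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS}, a nonincreasing nonnegative function with this property vanishes for large $T$. The same argument applies as $t\to-\infty$.
\end{proof}

\end{document}
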